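\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmstar}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Minimal polynomials and the equations of Poizat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freitag, Jaoui, Marker and Nagloo determined which of the equations $z''=z'f(z)$, $z'\neq0$, are strongly minimal, and found all algebraic relations among the solutions of those that are. We give elementary proofs of both theorems. The first follows by differentiating a minimal polynomial and comparing two coefficients, with no Puiseux series. The second follows from the same residue obstruction, with no use of the trichotomy theorem, differential forms or Ax's lemma.
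\end{abstract}

\maketitle

\section{Introduction}

This note concerns two questions about the Poizat equations
\begin{equation}\tag{$\star_f$}
z''=z'f(z),\qquad z'\neq 0,
\end{equation}
where $f\in\C(z)$. The first is whether a solution can satisfy an equation of order one over some differential field without being algebraic over it. The second is how several solutions can be algebraically related.

\subsection{Model theory}
A definable set is \emph{strongly minimal} when it is infinite and each of its definable subsets is finite or cofinite. For $(\star_f)$, this amounts to a negative answer to the first question. Extending work of Poizat \cite{Poizat} and Brestovski \cite{Brestovski}, Freitag, Jaoui, Marker and Nagloo proved the following criterion \cite[Theorem 3.1]{FJMN}.

\begin{thmstar}
The solution set of $(\star_f)$ in a differentially closed field is strongly minimal if and only if $f$ has no antiderivative in $\C(z)$.
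\end{thmstar}

Their proof expands $z'$ as a Puiseux series in $z$ about a point where $f$ has nonzero residue. It is short, but it needs the Newton--Puiseux theorem, a derivation on the series field compatible with the given one, and a valuation estimate. Duan and Nagloo \cite{DN} have since applied that method to Lotka--Volterra systems. Kumbhakar and Srinivasan \cite{KS} prove the criterion for genericity of solutions over the constants, whereas strong minimality involves every differential base field.

We keep the idea from \cite{FJMN} that a residue is the obstruction, but we find the obstruction among rational functions. The only tools are division by a minimal polynomial and partial fractions.

\subsection{Algebraic relations between solutions}
The second question is answered by \cite[Theorem 6.1]{FJMN}.

\begin{thmstar}
Suppose that none of $f_1,\dots,f_n\in\C(z)$ has a rational antiderivative, and let $y_i$ solve $(\star_{f_i})$. Then $y_1,y_1',\dots,y_n,y_n'$ are algebraically independent over $\C$, unless $y_j=ay_i+b$ for some $i\neq j$, $a\in\C^*$ and $b\in\C$. Such a relation forces $f_i(z)=f_j(az+b)$.\footnote{In the arXiv statement of \cite[Theorem 6.1]{FJMN}, the indices in the affine relation are interchanged. The proof given there yields the form above.}
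\end{thmstar}

The original proof reduces to two solutions over $\C$ by geometric triviality, which rests on the trichotomy theorem for differentially closed fields (see \cite[Section 5]{CFN}). It then uses invariant volume forms, Cartan's calculus and a lemma of Ax \cite{Ax}. We treat two solutions over an arbitrary differential field by a direct computation. The case of $n$ solutions follows at once, and geometric triviality becomes a consequence.

\subsection{Organization of the paper}
Section \ref{prelim} fixes notation and records two easy lemmas. The first theorem is proved in Section \ref{minimality} and the second in Section \ref{relations}. No result of \cite{FJMN} is assumed, and borrowed ideas are credited where they occur.

\section{Preliminaries}\label{prelim}

All differential fields contain $\C$ among their constants, and $h'$ denotes the derivative of $h$. Solutions may lie in any differential field extension. If $x$ solves $(\star_f)$, then $x\notin\C$, so $f(x)$ is defined, and the differential field generated by $x$ over $K$ is $K\gen{x}=K(x,x')$. If $x$ is algebraic over $K$, so is $x'$. Hence $\trdeg_KK\gen{x}=1$ exactly when $x$ is transcendental over $K$ and $x'$ is algebraic over $K(x)$.

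Fix a differentially closed field $\U$, and let $X_f\subseteq\U$ be the solution set of $(\star_f)$. We need only the following from model theory; see \cite{Marker}.

\begin{fact}\label{dcf}
The theory of $\U$ eliminates quantifiers. If $P,Q$ are nonzero differential polynomials in one variable over $\U$, and $P$ has larger order than $Q$, then some $z\in\U$ satisfies $P(z)=0\neq Q(z)$.
\end{fact}

Multiplying $Q$ by factors $z-z_i$ shows that there are infinitely many such $z$. In particular $X_f$ is infinite. The next lemma is the standard translation of strong minimality into algebra.

\begin{lem}\label{criterion}
If $\trdeg_KK\gen{x}\neq1$ for every differential field $K$ and every solution $x$ of $(\star_f)$, then $X_f$ is strongly minimal.
\end{lem}

\begin{proof}
On $X_f$, every derivative of $z$ is given by an element of $\C(z)[z']$. So each definable subset of $X_f$ is a Boolean combination of sets $\{z\in X_f:P(z,z')=0\}$, with $P$ a nonzero polynomial over $\U$. If one of these sets were infinite, compactness would give it a point $x\notin\U$ in an elementary extension. Then $\trdeg_\U\U\gen{x}=1$, contrary to hypothesis.
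\end{proof}

Let $K$ be a differential field and let $x$ be transcendental over $K$. The field $K(x)$ carries two commuting derivations: $\partial=d/dx$, which vanishes on $K$, and $D$, which extends the derivation of $K$ with $Dx=0$. If $x$ lies in a differential extension of $K$, the chain rule reads
\begin{equation}\label{chain}
h'=Dh+x'\,\partial h\qquad(h\in K(x)).
\end{equation}

By partial fractions, $f\in\C(z)$ has no rational antiderivative if and only if it has a nonzero residue at some $\alpha\in\C$.

\begin{lem}\label{residue}
For $p,q\in K(x)$ with $q\neq0$, the function $Dq/q+\partial p$ has residue zero at every $\alpha\in\C$.
\end{lem}

\begin{proof}
Write $q=(x-\alpha)^mq_1/q_2$, where $q_1,q_2\in K[x]$ do not vanish at $\alpha$. Since $D(x-\alpha)=0$, the function $Dq/q=Dq_1/q_1-Dq_2/q_2$ has no pole at $\alpha$. The derivative $\partial p$ has no residues.
\end{proof}

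\section{Strong minimality}\label{minimality}

Poizat handled $f=1/z$ by differentiating a hypothetical relation $P(z,z')=0$ and studying the resulting divisibility of polynomials (see \cite{Marker}). In \cite[Section 3]{FJMN}, that approach is judged unlikely to reach the full criterion, because of the calculations it requires in \cite{Brestovski}. We return to it, but make $P$ monic in $z'$ and allow its coefficients to be rational in $z$. Then only two coefficients of the differentiated relation matter. Comparing extreme coefficients in this way is a classical device for algebraic solutions of linear equations $y'=Fy$; see for example \cite[Section 3.1]{DN}.

\begin{thm}\label{main}
The set $X_f$ is strongly minimal if and only if $f$ has no antiderivative in $\C(z)$. In that case $\trdeg_KK\gen{x}\in\{0,2\}$ for every differential field $K$ and every solution $x$ of $(\star_f)$.
\end{thm}

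\begin{proof}
Suppose that $f=dg/dz$ with $g\in\C(z)$. For each $c\in\C$ with $g+c\neq0$, the condition $z'=g(z)+c\neq0$ defines a subset of $X_f$, which is infinite by Fact \ref{dcf}. These subsets are disjoint, so $X_f$ is not strongly minimal.

Now suppose that $f$ has a nonzero residue at $\alpha\in\C$. By Lemma \ref{criterion}, it suffices to rule out a solution $x$ which is transcendental over some $K$ and has $u=x'$ algebraic over $K(x)$. Write the minimal equation of $u$ over $K(x)$ as
\begin{equation}\label{minpoly}
u^n+p_{n-1}u^{n-1}+\dots+p_0=0.
\end{equation}
Here $p_0\neq0$, because $u\neq0$. By \eqref{chain} and $u'=f(x)u$, each $h\in K(x)$ satisfies
\[
(hu^k)'=(\partial h)\,u^{k+1}+\bigl(Dh+kf(x)h\bigr)u^k .
\]
So the derivative of \eqref{minpoly} is an equation for $u$ over $K(x)$ of the form
\[
\bigl(nf(x)+\partial p_{n-1}\bigr)u^n+\dots+Dp_0=0.
\]
By minimality, this is \eqref{minpoly} multiplied by $nf(x)+\partial p_{n-1}$. Comparing constant terms gives
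\[
nf(x)=\frac{Dp_0}{p_0}-\partial p_{n-1}.
\]
The left side has a nonzero residue at $\alpha$. By Lemma \ref{residue}, the right side does not.
\end{proof}

\section{Algebraic relations between solutions}\label{relations}

Throughout this section, $f$, $g$ and the $f_i$ are elements of $\C(z)$ with no rational antiderivative.

In characteristic zero, derivations extend uniquely to algebraic extensions. Thus $D$ and $\partial$ extend to $K(x)^{\alg}$, where they still commute and satisfy \eqref{chain}. The residue obstruction extends as well, by the trace and norm argument familiar from Liouville's theorem on elementary integrals \cite{Rosenlicht}.

\begin{lem}\label{trace}
There are no $u,w\in K(x)^{\alg}$ with $u\neq0$ and $f(x)=Du/u+\partial w$.
\end{lem}

\begin{proof}
Otherwise, take a Galois extension of $K(x)$, of finite degree $n$, containing $u$ and $w$. Its automorphisms over $K(x)$ commute with $D$ and $\partial$, by uniqueness of the extensions. Summing the conjugates of the equation gives $nf(x)=Dq/q+\partial p$, where $q$ is the norm of $u$ and $p$ is the trace of $w$. This contradicts Lemma \ref{residue}.
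\end{proof}

\begin{prop}\label{pair}
Let $K$ be an algebraically closed differential field, and let $x,y\notin K$ solve $(\star_f)$ and $(\star_g)$ respectively. If $y\in K\gen{x}^{\alg}$, then $y=ax+b$ with $a\in\C^*$ and $b\in\C$.
\end{prop}

\begin{proof}
Put $u=x'$, $v=y'$ and $L=K\gen{x}^{\alg}$. By Theorem \ref{main}, $x$ and $u$ are algebraically independent over $K$. Moreover, every constant $c$ of $L$ lies in $K$. Otherwise $K(c)$ would be a differential field over which $x$ generates an extension of transcendence degree one, against the same theorem.

\medskip
\noindent\emph{Step 1: $y$ is algebraic over $K(x)$.}
If not, then $L=K(x,y)^{\alg}$, with $x,y$ algebraically independent over $K$. This situation is symmetric in $x$ and $y$. Denote the partial derivatives on $L$ by subscripts, and let $D$ extend the derivation of $K$ with $Dx=Dy=0$. These three derivations commute, and
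\begin{equation}\label{chain2}
h'=Dh+uh_x+vh_y\qquad(h\in L).
\end{equation}
Consequently $(h')_y=(h_y)'+u_yh_x+v_yh_y$. For $h=u$, where $u'=f(x)u$, this says $f(x)u_y=(u_y)'+(u_x+v_y)u_y$. We obtain the first of the following identities, and the second follows by symmetry:
\[
\Bigl(\frac{u_y}{u}\Bigr)'=-(u_x+v_y)\,\frac{u_y}{u},
\qquad
\Bigl(\frac{v_x}{v}\Bigr)'=-(u_x+v_y)\,\frac{v_x}{v}.
\]
So one of $u_y/u$ and $v_x/v$ is a constant multiple of the other. By symmetry we may assume that $u_y/u=c\,v_x/v$ with $c'=0$. Then $c\in K$, so $c_x=0$, and \eqref{chain2} gives
\[
f(x)=\frac{u'}{u}=\frac{Du}{u}+u_x+v\,\frac{u_y}{u}=\frac{Du}{u}+(u+cv)_x .
\]
This contradicts Lemma \ref{trace}, applied over the differential field $(K(y),D)$.

\medskip
\noindent\emph{Step 2: $y$ is affine in $x$.}
We now use the derivations $D$ and $\partial$ of $K(x)^{\alg}$. Two applications of \eqref{chain} give
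\[
y'=Dy+(\partial y)u,\qquad
y''=D^2y+\bigl(2D\partial y+f(x)\partial y\bigr)u+(\partial^2y)u^2 .
\]
Since $u$ is transcendental over $K(x)$, we may compare coefficients of $u^2$ and of $u$ in $y''=g(y)y'$. The first comparison gives $\partial^2y=0$. The kernel of $\partial$ on $K(x)^{\alg}$ is $K$, so $y=ax+b$ with $a,b\in K$, and $a\neq0$ because $y\notin K$. The second comparison then gives
\[
g(ax+b)=f(x)+2a'/a .
\]
Choose $\alpha\in\C$ with $\res_\alpha f\neq0$, and put $\beta=a\alpha+b$. Taking residues at $x=\alpha$ yields $\res_\beta g=a\res_\alpha f\neq0$. Thus $\beta$ is a pole of $g\in\C(z)$, so both $\beta$ and $\res_\beta g$ lie in $\C$. Hence $a\in\C$ and $b=\beta-a\alpha\in\C$.
\end{proof}

\begin{rem}
Up to sign, the constant $c$ in Step 1 is the ratio of the invariant volume forms $dx\wedge du/u$ and $dy\wedge dv/v$. The idea of comparing them comes from \cite[Section 5.3]{FJMN}; for an earlier result on dependent pairs of solutions, see \cite[Theorem 2]{Brestovski}. In the coordinates $x,y$, the comparison leads straight back to the residue obstruction, over any base field. Step 2 adapts the computation in the proof of \cite[Theorem 6.1]{FJMN} to nonconstant coefficients.
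\end{rem}

\begin{thm}\label{classification}
Let $K$ be a differential field, and for $1\le i\le n$ let $y_i\notin K^{\alg}$ solve $(\star_{f_i})$. Then $y_1,y_1',\dots,y_n,y_n'$ are algebraically independent over $K$, unless $y_j=ay_i+b$ for some $i\neq j$, $a\in\C^*$ and $b\in\C$. Such a relation forces $f_i(z)=f_j(az+b)$.
\end{thm}

\begin{proof}
Put $K_i=K\gen{y_1,\dots,y_i}^{\alg}$ for $0\le i\le n$. If the $2n$ elements are dependent, then $\trdeg_{K_{j-1}}K_j<2$ for some $j$, and so $y_j\in K_{j-1}$ by Theorem \ref{main}. Let $i$ be least with $y_j\in K_i$, so that $1\le i<j$. Then $y_j\notin K_{i-1}$, and hence also $y_i\notin K_{i-1}$. Proposition \ref{pair}, applied over $K_{i-1}$, gives $y_j=ay_i+b$.

Finally, any such relation implies $f_j(ay_i+b)=y_j''/y_j'=y_i''/y_i'=f_i(y_i)$. As $y_i$ is transcendental over $\C$, this is an identity of rational functions.
\end{proof}

For $K=\C$ the hypothesis $y_i\notin K^{\alg}$ is automatic, and we recover the second theorem of the introduction. Taking all the $f_i$ equal to $f$ and letting $K$ vary shows that every dependence among nonalgebraic solutions is witnessed by a pair. In other words, $X_f$ is geometrically trivial.

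\end{document}
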